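\documentclass{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,colonequals,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\pibar}{\overline{\pi}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Simple abelian varieties over $\FF_2$ of prescribed order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kedlaya's theorem that each positive integer $m$ is the order of infinitely many simple abelian varieties over $\FF_2$.
We use an explicit sequence of Weil polynomials built from the prime factorization of $m$.
A single resultant shows that in infinitely many of these polynomials, one irreducible factor accounts for the whole of $m$.
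This replaces the $2$-adic case analysis and the computer calculation in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Can a simple abelian variety $A$ over $\FF_q$ have very large dimension while its number of rational points, which we call its \emph{order}, takes a value chosen in advance?
By work of Weil, the order of $A$ is the value at $1$ of the characteristic polynomial of Frobenius, a monic integer polynomial whose roots have absolute value $\sqrt{q}$.
The Honda--Tate theorem describes which polynomials arise from simple abelian varieties. For $q$ prime, the problem thus comes down to finding \emph{irreducible} polynomials with roots on a given circle and a given value at $1$.

If simplicity and dimension are disregarded, every order occurs over $\FF_2$, as shown by Howe--Kedlaya \cite{howe-kedlaya}.
Over any fixed $\FF_q$, van Bommel--Costa--Li--Poonen--Smith \cite{vanbommel-etc} realized all sufficiently large orders, even by geometrically simple abelian varieties.
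However, for $q>2$ the order of a simple abelian variety grows exponentially with its dimension (see Kadets \cite{kadets}), so our question is really about $q=2$.
There, Madan--Pal \cite{madan-pal} found infinitely many simple abelian varieties of order $1$.
Answering questions from \cite{kadets} and \cite{howe-kedlaya}, Kedlaya \cite[Theorem~1.1]{kedlaya} extended this to all orders.

\begin{theorem}[Kedlaya] \label{thm:main}
Let $m$ be a positive integer. Then there are simple abelian varieties $A$ over $\FF_2$ of arbitrarily large dimension with $\#A(\FF_2) = m$. In particular, they fall into infinitely many isogeny classes.
\end{theorem}

The only earlier proof known to us is the one in \cite{kedlaya}.
It attaches a sequence of Weil polynomials to a monic integer polynomial $Q(z)$ with small roots and $Q(2) = m$, and finds large irreducible factors using $2$-adic Newton polygons.
For $m$ even, this splits into three cases according to the $2$-adic valuation of $m$.
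For $m$ odd, it requires $Q(z)$ to be a power of $z-1$ modulo $2$; such a $Q(z)$ is obtained by an induction that starts from a computer calculation covering the odd $m \leq 50000$.

The proof given here treats all $m>1$ at once and uses no computer. Beyond basic algebraic number theory, its only input is the Honda--Tate theorem.
We keep Kedlaya's construction, in a closed form that makes his recurrences unnecessary (Lemma~\ref{lem:roots}); it yields polynomials $P_n(z)$ with $P_n(1) = m$.
We also follow \cite{howe-kedlaya, kedlaya} in using the nonadjacent binary representations of Reitwiesner \cite{reitwiesner}.

The new idea is to represent the \emph{prime factors} of $m$ separately and let $Q(z)$ be the product of the results.
In particular, $Q(z)$ has a factor $R(z)$ with $R(2) = p$, where $p$ is the largest prime factor of $m$.
The resultant of $P_n(z)$ and $R(z)$ is then $p^n$ times a constant (Lemma~\ref{lem:resultant}).
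For suitable $n$, one irreducible factor of $P_n(z)$ already contributes $p^n$ to this resultant (Lemma~\ref{lem:valuation}), so the other factors contribute a bounded amount.
This bounds their degrees (Lemma~\ref{lem:norm bound}), and for $n$ large, a factor of bounded degree must have order $1$ (Lemma~\ref{lem:large degree}).

We mention two matters that the argument leaves aside.
\begin{itemize}
\item
We do not decide whether $P_n(z)$ is itself irreducible, since factors of order $1$ do no harm.
\item
We do not address the question, raised in \cite[\S 1]{kedlaya}, of whether the abelian varieties in Theorem~\ref{thm:main} can be taken to be ordinary, geometrically simple, or principally polarizable.
\end{itemize}

\section{Setup}

In this paper, a \emph{Weil number} is an algebraic integer $\pi \in \CC$ whose conjugates are all nonreal and of absolute value $\sqrt{2}$.
Given such a $\pi$, we write $N$ for the norm from $\QQ(\pi)$ to $\QQ$. As $\QQ(\pi)$ has no real places, $N$ takes nonzero algebraic integers to positive integers.
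Since $\pibar = 2/\pi$, complex conjugation is an automorphism of $\QQ(\pi)$, and so preserves $N$.
If $F(z)$ is the minimal polynomial of $\pi$, we define the \emph{degree} and the \emph{order} of $\pi$ to be
\[
d(\pi) \colonequals \deg F(z), \qquad m(\pi) \colonequals F(1) = N(\pi-1) = N(\pibar-1).
\]

\begin{lemma}[Honda--Tate] \label{lem:honda-tate}
For each Weil number $\pi$, there is a simple abelian variety over $\FF_2$ of dimension $d(\pi)/2$ and order $m(\pi)$.
\end{lemma}
\begin{proof}
The Honda--Tate theorem (\cite[Th\'eor\`eme~1]{tate}, \cite[Theorems~8 and~9]{waterhouse-milne}) provides a simple abelian variety over $\FF_2$ whose Frobenius has characteristic polynomial $F(z)^r$.
In the absence of real places, $r$ is the least common denominator of the numbers $[\QQ(\pi)_v:\QQ_2]\, v(\pi)/v(2)$ for the places $v$ above $2$.
With $v$ normalized to have value group $\ZZ$, the ramification index $v(2)$ divides the local degree, so $r=1$.
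\end{proof}

It therefore suffices to find Weil numbers of order $m$ and arbitrarily large degree.

\section{Locating roots}

Call a monic integer polynomial \emph{admissible} if its complex roots all lie in the disc $|z| < \sqrt{2}$; the constant $1$ is allowed.
For $Q(z)$ admissible of degree $k$, put $Q^*(z) \colonequals z^k Q(2/z)$ and
\begin{equation} \label{eq:Pn}
P_n(z) \colonequals z^{n+k} (z-1)^n Q(z) + (2-z)^n Q^*(z) \qquad (n \geq 1).
\end{equation}
This is a monic integer polynomial of degree $2(n+k)$ with
\[
P_n(0) = 2^{n+k}, \qquad P_n(1) = Q(2).
\]
For $n$ even, the functions $z^{-n-k}P_n(z)$ are up to sign the polynomials of \cite[\S 4]{kedlaya}, evaluated at $x = 3-z-2/z$. We will need odd values of $n$ as well.

The following is essentially a special case of \cite[Lemma~3.1]{vanbommel-etc}. We prove it by a classical comparison of distances.

\begin{lemma} \label{lem:roots}
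Every root $\pi$ of $P_n(z)$ is a Weil number, and satisfies
\begin{equation} \label{eq:root}
(\pi-1)^n Q(\pi) = -(\pibar-1)^n Q(\pibar) \neq 0.
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $H(z) \colonequals (z-1)^n Q(z)$ is admissible and nonconstant, and
\[
P_n(z) = z^{n+k}\bigl(H(z) + H(2/z)\bigr).
\]
Since $\pi \neq 0$, we get $H(\pi) = -H(2/\pi)$, and hence $|H(\pi)| = |H(2/\pibar)|$.

Suppose that $|\pi| \neq \sqrt{2}$. Then $\pi$ and $2/\pibar$ are distinct points on one ray from the origin, and their perpendicular bisector lies at distance $\frac{1}{2}(|\pi| + 2/|\pi|) > \sqrt{2}$ from the origin.
Each root of $H(z)$ is thus strictly closer to the inner point than to the outer one, which contradicts $|H(\pi)| = |H(2/\pibar)|$.

Hence $|\pi| = \sqrt{2}$ and $H(\pi) = -H(\pibar) \neq 0$. This is \eqref{eq:root}, and it shows that $\pi$ is not real. The same reasoning applies to each conjugate of $\pi$.
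\end{proof}

Taking $Q(z) = 1$ recovers some of the examples of Madan--Pal.

\begin{lemma} \label{lem:order one}
The conclusion of Theorem~\ref{thm:main} is true for $m=1$.
\end{lemma}
\begin{proof}
Take $Q(z) = 1$ and $n = 2^j$, and let $\pi$ be a root of $P_n(z)$. Then $m(\pi)$ divides $P_n(1) = 1$.
By \eqref{eq:root}, $(\pi-1)/(\pibar-1)$ is a primitive $2^{j+1}$-th root of unity, so $d(\pi) \geq 2^j$.
Now apply Lemma~\ref{lem:honda-tate}.
\end{proof}

\section{Nonadjacent binary representations}

We encode the nonadjacent binary representation of a positive integer $a$ as a polynomial $R_a(z)$, defined recursively by
\[
R_1(z) \colonequals 1, \qquad R_{2a}(z) \colonequals z R_a(z), \qquad R_{4a \pm 1}(z) \colonequals z^2 R_a(z) \pm 1 \qquad (a \geq 1).
\]
By induction and the triangle inequality, $R_a(z)$ is a monic integer polynomial with
\begin{equation} \label{eq:Ra}
R_a(2) = a, \qquad |R_a(z)| \geq 1 \quad \text{for } |z| \geq \sqrt{2}.
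\end{equation}
In particular, $R_a(z)$ is admissible. By multiplying such polynomials together, we gain some control over the value at $1$.

\begin{lemma} \label{lem:cofactor}
Let $p$ be a prime, and let $b$ be a positive integer whose prime factors are all less than $p$.
Then there is an admissible polynomial $S(z)$ with $S(2) = b$ and $p \nmid S(1)$.
\end{lemma}
\begin{proof}
By taking products, we may assume that $b$ is prime, so that $b<p$.
Let $S(z)$ be the result of removing all factors of $z-1$ from $R_b(z)$; then $S(2) = b$ and $S(1) \neq 0$.
Each root of $S(z)$ has real part less than $\sqrt{2} < 3/2$, and so is closer to $1$ than to $2$. Hence $0 < |S(1)| \leq S(2) < p$.
\end{proof}

We also need a lower bound on the norm of $R_a(\pi)$. Its proof is a very simple instance of the auxiliary function method for totally positive algebraic integers (see \cite{smyth}).

\begin{lemma} \label{lem:norm bound}
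Let $a \geq 2$, and let $\pi$ be a Weil number with $d(\pi) > 2 \deg R_a(z)$. Then $N(R_a(\pi)) \geq 2^{d(\pi)/2}$.
\end{lemma}
\begin{proof}
Put $r \colonequals \deg R_a(z)$ and $\beta \colonequals R_a(\pi) R_a(\pibar) - 1$.
The integer polynomial $z^r (R_a(z) R_a(2/z) - 1)$ has degree at most $2r$, and is nonzero because its value at $1$ is $aR_a(1) - 1$.
It therefore does not vanish at $\pi$, so $\beta$ is a nonzero algebraic integer.
For each embedding $\sigma\colon \QQ(\pi) \to \CC$, we have $\sigma(\beta) = |R_a(\sigma(\pi))|^2 - 1 \geq 0$ by \eqref{eq:Ra}. Consequently,
\[
N(R_a(\pi))^2 = \prod_\sigma (1 + \sigma(\beta)) \geq \prod_\sigma 2 \sqrt{\sigma(\beta)} = 2^{d(\pi)} \sqrt{N(\beta)} \geq 2^{d(\pi)}. \qedhere
\]
\end{proof}

\section{Valuations and a resultant: order greater than 1}

Now fix $m>1$. Let $p$ be its largest prime factor, and write $m = p^e b$ with $p \nmid b$. Take $S(z)$ as in Lemma~\ref{lem:cofactor}, and set
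\[
R(z) \colonequals R_p(z), \qquad Q(z) \colonequals R(z)^e S(z).
\]
Then $Q(z)$ is admissible, and the polynomials $P_n(z)$ defined by \eqref{eq:Pn} satisfy $P_n(1) = m$.

Let $\pi$ be a root of $P_n(z)$. Suppose that $\frakp$ is a prime of $\QQ(\pi)$ dividing $\pibar - 1$, and let $v$ be the corresponding valuation, with value group $\ZZ$.
From $\pi \pibar = 2$ we get
\begin{equation} \label{eq:congruence}
\pibar \equiv 1, \qquad \pi \equiv 2 \pmod{\frakp}.
\end{equation}
In particular $v(\pi-1) = 0$, so \eqref{eq:root} gives
\begin{equation} \label{eq:valuation}
v(Q(\pi)) - v(Q(\pibar)) = n\, v(\pibar-1) \geq n.
\end{equation}
We use this relation twice. The first use takes the place of the analysis of repeated zeros in \cite[\S 5]{kedlaya}.

\begin{lemma} \label{lem:large degree}
There is a constant $c>0$, independent of $n$, such that each root $\pi$ of $P_n(z)$ with $m(\pi) > 1$ satisfies $d(\pi) \geq cn$.
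\end{lemma}
\begin{proof}
Let $M \geq 2$ be an upper bound for $|Q(z)|$ on the circle $|z| = \sqrt{2}$.
Since $N(\pibar-1) > 1$, some prime $\frakp$ divides $\pibar-1$. By \eqref{eq:valuation}, $\frakp^n$ divides the nonzero algebraic integer $Q(\pi)$, so
\[
2^n \leq N(Q(\pi)) \leq M^{d(\pi)}.
\]
We may take $c = 1/\log_2 M$.
\end{proof}

The second use is a divisibility argument of the kind found in the Eisenstein--Dumas criterion.

\begin{lemma} \label{lem:valuation}
Suppose that $\gcd(n,e) = 1$. If $\pi$ is a root of $P_n(z)$ and $p$ divides $m(\pi)$, then $p^n$ divides $N(R(\pi))$.
\end{lemma}
\begin{proof}
Since $p$ divides $N(\pibar-1)$, some prime $\frakp$ above $p$ divides $\pibar-1$.
Neither $S(2)$ nor $S(1)$ is divisible by $p$, so $v(S(\pi)) = v(S(\pibar)) = 0$ by \eqref{eq:congruence}. Thus \eqref{eq:valuation} becomes
\[
e \bigl( v(R(\pi)) - v(R(\pibar)) \bigr) = n\, v(\pibar-1) > 0.
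\]
As $\gcd(n,e) = 1$, the difference $v(R(\pi)) - v(R(\pibar))$ is a positive multiple of $n$. Hence $\frakp^n$ divides $R(\pi)$, and we conclude by taking norms.
\end{proof}

On the other hand, the resultant of $P_n(z)$ and $R(z)$ exceeds $p^n$ only by a constant factor. In what follows, products over roots are taken with multiplicity.

\begin{lemma} \label{lem:resultant}
There is a nonzero integer $C$, independent of $n$, such that
\[
\prod_{P_n(\pi) = 0} R(\pi) = C p^n.
\]
\end{lemma}
\begin{proof}
Since $R(z)$ divides $Q(z)$, the first term of \eqref{eq:Pn} vanishes at the roots of $R(z)$. As $P_n(z)$ and $R(z)$ are monic and $\deg P_n(z)$ is even,
\[
\prod_{P_n(\pi) = 0} R(\pi) = \prod_{R(\alpha) = 0} P_n(\alpha) = \prod_{R(\alpha) = 0} (2-\alpha)^n Q^*(\alpha) = R(2)^n \prod_{R(\alpha) = 0} Q^*(\alpha).
\]
Here $R(2) = p$, and the last product is an integer $C$ independent of $n$.
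It is nonzero because $Q^*(\alpha) = \prod_{Q(\gamma) = 0} (2 - \alpha\gamma)$ and $|\alpha \gamma| < 2$ in each factor.
\end{proof}

Comparing the last two lemmas yields the remaining cases of the theorem.

\begin{lemma} \label{lem:order greater than one}
The conclusion of Theorem~\ref{thm:main} is true for $m>1$.
\end{lemma}
\begin{proof}
Let $n$ be coprime to $e$. Factor $P_n(z)$ into monic irreducible polynomials $F_1(z), \dots, F_s(z)$ over $\QQ$, not necessarily distinct, and choose a root $\pi_i$ of each $F_i(z)$.
The $\pi_i$ are Weil numbers by Lemma~\ref{lem:roots}. From $P_n(1) = m$ and Lemma~\ref{lem:resultant}, we obtain two factorizations into positive integers:
\[
\prod_{i=1}^s m(\pi_i) = m, \qquad \prod_{i=1}^s N(R(\pi_i)) = Cp^n.
\]
Number the factors so that $p$ divides $m(\pi_1)$. By Lemma~\ref{lem:valuation}, $p^n$ divides $N(R(\pi_1))$.
For each $i \geq 2$ we therefore have $N(R(\pi_i)) \leq C$, and so by Lemma~\ref{lem:norm bound},
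\[
d(\pi_i) \leq D \colonequals 2\max\{\deg R(z), \log_2 C\}.
\]
If $n > D/c$, then Lemma~\ref{lem:large degree} forces $m(\pi_i) = 1$ for all $i \geq 2$.
It follows that $m(\pi_1) = m$, and then that $d(\pi_1) \geq cn$ by the same lemma.

Thus for every $n > D/c$ coprime to $e$, Lemma~\ref{lem:honda-tate} gives a simple abelian variety over $\FF_2$ of order $m$ and dimension at least $cn/2$.
\end{proof}

Together, Lemma~\ref{lem:order one} and Lemma~\ref{lem:order greater than one} prove Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{vanbommel-etc}
R. van Bommel, E. Costa, W. Li, B. Poonen, and A. Smith,
Abelian varieties of prescribed order over finite fields,
\textit{Math. Ann.} (2025); numbering as in arXiv:2106.13651.

\bibitem{howe-kedlaya}
E.W. Howe and K.S. Kedlaya,
Every positive integer is the order of an ordinary abelian variety over $\FF_2$,
\textit{Res. Number Theory} \textbf{7} (2021); arXiv:2103.16530.

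\bibitem{kadets}
B. Kadets,
Estimates for the number of rational points on simple abelian varieties over finite fields,
\textit{Math. Z.} \textbf{297} (2021), 465--473.

\bibitem{kedlaya}
K.S. Kedlaya,
Abelian varieties over $\FF_2$ of prescribed order,
\textit{Publ. Math. Besan\c{c}on Alg\`ebre Th\'eorie Nr.} (2024), 43--58; numbering as in arXiv:2107.12453.

\bibitem{madan-pal}
M.L. Madan and S. Pal,
Abelian varieties and a conjecture of R.M. Robinson,
\textit{J. Reine Angew. Math.} \textbf{291} (1977), 78--91.

\bibitem{reitwiesner}
G.W. Reitwiesner,
Binary arithmetic,
in \textit{Advances in Computers}, Vol.~1, Academic Press, 1960, 231--308.

\bibitem{smyth}
C.J. Smyth,
Totally positive algebraic integers of small trace,
\textit{Ann. Inst. Fourier (Grenoble)} \textbf{34} (1984), no.~3, 1--28.

\bibitem{tate}
J. Tate,
Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda),
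in \textit{S\'eminaire Bourbaki 1968/69}, Exp.~352, Lecture Notes in Math.~179, Springer, 1971, 95--110.

\bibitem{waterhouse-milne}
W.C. Waterhouse and J.S. Milne,
Abelian varieties over finite fields,
in \textit{1969 Number Theory Institute}, Proc. Sympos. Pure Math.~20, Amer. Math. Soc., 1971, 53--64.

\end{thebibliography}

\end{document}
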